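\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vc}{v_B^{(c)}}
\begin{document}
\title{\bf Optimal bound on the suppression of quantum chaos by non-conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In Einstein-dilaton theory with a Liouville potential, the butterfly velocity $v_B$ decreases with non-conformality and reaches zero at the Gubser bound. We determine how far this suppression can go in a stable plasma, for an arbitrary potential, any number of scalar fields and any temperature. For a non-conformal black brane in $d+1$ dimensions with a real speed of sound $c_s$ and no growing homogeneous perturbation, we prove that $1+c_s^2<\frac{d}{d-1}[1+\ln(\vc/v_B)]^{-1}$, where $\vc$ is the conformal butterfly velocity. Together with the known bound $v_B<\vc$, this describes exactly which pairs $(c_s,v_B)$ occur: each allowed pair is realized by an asymptotically AdS model with one scalar. It follows that $v_B>\vc e^{-1/(d-1)}$ with the best possible constant, that $v_B\geq c_s$, and that the conformal bound on the speed of sound holds at all temperatures in this class of theories. If the branes are stable for all horizon values of the dilaton, we obtain $v_B\geq1/\sqrt2$ and an entanglement velocity of at least $1/2$, in every dimension.
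\end{abstract}
\maketitle

\noindent Chaos in a quantum many body system can be diagnosed by the growth of the commutator of two generic local operators. In a holographic theory at temperature $T$, this growth takes the form \cite{SS,RSS}
\begin{equation}
-\langle[\hat W(x,t),\hat V(0)]^2\rangle_\beta\sim\exp\left[\lambda_L\left(t-t_*-\frac{|x|}{v_B}\right)\right],
\end{equation}
where $t_*$ is the scrambling time. In Einstein gravity the Lyapunov exponent always has its maximal value $\lambda_L=2\pi T$ \cite{MSS}, so the dependence on the theory resides in the butterfly velocity $v_B$. The same velocity fixes the pole-skipping point $(\omega_*,k_*)=(i\lambda_L,i\lambda_L/v_B)$ of the energy density Green's function \cite{GSS,BDGL}. It also bounds the entanglement velocity $v_{en}$, which governs the linear growth of entanglement entropy \cite{HM,Mezei}.

It is natural to ask how these velocities respond when conformal symmetry is broken. Saha and Gangopadhyay \cite{SG} studied this for the black brane of the Liouville potential $V\propto e^{\eta\phi}$ \cite{CR}, dual to a $d$-dimensional field theory. They found
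\begin{equation}\label{SGresult}
v_B(\eta)=\frac14\sqrt{\frac{8d}{d-1}-\eta^2}~,
\end{equation}
and showed that both $v_B$ and $v_{en}$ decrease with $\eta$ and vanish at the Gubser bound $\eta^2=8d/(d-1)$. General scaling geometries were treated in \cite{RS,Blake}. Flows without a scaling symmetry have been studied in particular models or perturbatively, for example in \cite{CPP,LSM,Jiang}. The closest general result is due to Mezei \cite{Mezei}, who proved from the null energy condition that
\begin{equation}\label{Mezeibound}
v_B\leq\vc\equiv\sqrt{\frac{d}{2(d-1)}}~,
\end{equation}
along with similar upper bounds on $v_{en}$ and $v_{en}/v_B$. The example in eq.\eqref{SGresult} shows that the null energy condition cannot give a positive lower bound, and we are not aware of one obtained in another way.

A parallel question concerns the speed of sound $c_s$. The conformal bound $c_s^2\leq1/(d-1)$ was established at high temperature for single-scalar models with $d=4$ in \cite{HS,CCN}, and it was suggested in \cite{CCN} that it may persist at lower temperatures in stable systems. Violations are known at finite density \cite{Hoyos} and also at zero density \cite{BP1,AAAM}, although the branes of \cite{BP1} were later found to be unstable \cite{BP2}. Recent work still treats the bound as a conjecture \cite{BF}.

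Here we show that stability settles both questions for Einstein gravity coupled to neutral scalars. We call a black brane \emph{stable} if $c_s^2\geq0$ and no spatially homogeneous perturbation grows exponentially (the precise conditions are listed in section \ref{sec3}). Our main result is that every stable brane with a non-constant scalar field satisfies
\begin{equation}\label{main}
0\leq c_s^2<\frac1{d-1}~,\qquad
\vc\exp\left[-\frac{\frac1{d-1}-c_s^2}{1+c_s^2}\right]<v_B<\vc~,
\end{equation}
and that, conversely, every pair $(c_s,v_B)$ obeying eq.\eqref{main} belongs to a stable asymptotically AdS brane. No expansion around conformality is made. The geometry which approaches the lower bound is a Liouville region lying exactly at the Gubser bound, joined to an AdS-Schwarzschild horizon.

Section \ref{sec1} sets up the field equations, and section \ref{sec2} expresses $v_B$ as an average over the exterior of the brane. In section \ref{sec3} we derive a variational principle for $c_s$ and prove eq.\eqref{main}. The converse is proved in section \ref{sec4}. Section \ref{sec5} gives lower bounds on the entanglement velocity, and section \ref{sec6} contains our conclusions. An Appendix tests the formulas on an exact solution.

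\section{Einstein-dilaton theory with a general potential}\label{sec1}
\noindent We take $d\geq2$ and work with the action
\begin{equation}
S=\frac1{16\pi G}\int\dd^{d+1}x\sqrt{-g}\left[R-2\,\partial_\mu\phi\cdot\partial^\mu\phi-V(\phi)\right],
\end{equation}
where $\phi$ has any finite number of components and $V$ is smooth. We write $n=d-1$ and $U=-V/n$, and $\nabla$ denotes the gradient in field space. For homogeneous and isotropic configurations the metric is
\begin{equation}
\dd s^2=\frac{-f\,\dd t^2+\dd\vec x^{\,2}}{z^2}+\frac{\dd u^2}{fb^2}~,\qquad z=e^u~,
\end{equation}
with the boundary at $u\to-\infty$, where $f\to1$. The coordinate $u$ is valid through the horizon, because the Raychaudhuri equation makes $1/z$ strictly decreasing along ingoing radial null geodesics. It is convenient to define
\begin{equation}
h=fb^2~,\qquad w=\frac1{z^db}~,\qquad q=wh~,\qquad\rho=\frac{z^2w}{f}~,\qquad\sigma=\frac2n|\phi'|^2~,
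\end{equation}
where a prime is $\partial_u$ and a dot will be $\partial_t$. The Einstein and scalar equations then read
\begin{gather}
q'=-wU~,\qquad\frac{b'}b=\sigma+\frac{2z^2|\dot\phi|^2}{nf^2b^2}~,\qquad\dot h=\frac4n\,h\,\phi'\cdot\dot\phi~,\label{Einstein}\\
(q\phi')'+\frac n4\,w\nabla U=\partial_t(\rho\dot\phi)~.\label{scalar}
\end{gather}

A black brane is a static solution which is smooth up to a simple zero of $f$ at $u=u_h$. A subscript $h$ will denote horizon values. Since $q'(u_h)<0$ we have $U_h>0$, and eq.\eqref{scalar} at the horizon gives
\begin{equation}\label{horizon}
\phi'_h=\frac n4\,\nabla\ln U\big|_h~,\qquad\sigma_h=\frac n8\,\frac{|\nabla V|^2}{V^2}\bigg|_h~.
\end{equation}
The static equations imply $w'=-(d+\sigma)w$ and $q\sigma'=2\sigma wU-w\phi'\cdot\nabla U$. Using these, one checks that
\begin{equation}\label{charge}
C\equiv wU-(d-\sigma)q=-z^{-d}bf'
\end{equation}
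is independent of $u$. The temperature and entropy density are $T=b_h|f'_h|/(4\pi z_h)$ and $s=z_h^{-n}/4G$, so that
\begin{equation}\label{Ts}
C=w_hU_h=16\pi G\,Ts>0~.
\end{equation}
Hence $f$ decreases monotonically from $1$ at the boundary to $0$ at the horizon, and we may use it as the radial coordinate. With $P\equiv-f'$, and a subscript $f$ for $\partial_f$, eq.\eqref{charge} gives
\begin{equation}\label{Peq}
q=\frac{Cf}P~,\qquad P'=(d-\sigma)P~,\qquad P_f=\sigma-d~.
\end{equation}

The function $\sigma\geq0$ measures the local departure from conformality. The Liouville brane is the case in which it is constant:
\begin{equation}\label{Liouville}
\phi=\frac{n\eta}4u~,\qquad\sigma=\frac{n\eta^2}8~,\qquad f=1-\left(\frac z{z_h}\right)^{d-\sigma},\qquad c_s^2\equiv\frac{\dd\ln T}{\dd\ln s}=\frac{1-\sigma}n~.
\end{equation}
The Gubser bound is $\sigma=d$. However, $c_s^2$ and the specific heat become negative already for $\sigma>1$ \cite{GN}. The zero of eq.\eqref{SGresult} therefore lies well inside the unstable range.

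\section{Shock wave velocity: a sum rule}\label{sec2}
\noindent The shock wave and extremal surface computations for a general planar brane are known \cite{RSS,HM,Mezei}. In our notation, eqs.~(2.16) and (2.29) of \cite{Mezei} state that
\begin{equation}\label{velocities}
v_B^2=\frac{P_h}{2n}~,\qquad v_{en}^2=\sup_{u>u_h}\,(-f)\left(\frac{z_h}z\right)^{2n}.
\end{equation}
The pole-skipping analysis gives the same $v_B$ \cite{BDGL}.

By eq.\eqref{Peq}, the function $P+fd$ is non-decreasing in $f$, so $P$ has a limit at the boundary. This limit is zero because $\int_{-\infty}^{u_h}P\,\dd u=1$. Integrating $P_f=\sigma-d$, we find that $\sigma$ is integrable over $0\leq f\leq1$ and that
\begin{equation}\label{sumrule}
v_B^2=\frac1{2n}\left(d-\int_0^1\sigma\,\dd f\right).
\end{equation}
This sum rule is an integrated form of the argument behind eq.\eqref{Mezeibound}. It reduces to eq.\eqref{SGresult} for constant $\sigma$, and it shows that $v_B<\vc$ unless $\phi$ is constant. To bound $v_B$ from below we must bound the average of $\sigma$ from above, and for this we turn to stability.

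\section{Stability analysis: speed of sound and butterfly velocity}\label{sec3}
\subsection{Homogeneous perturbations}
\noindent Let $\phi\to\phi+\psi(t,u)$ and $h\to h+\delta h(t,u)$. Up to terms quadratic in $\dot\phi$, eq.\eqref{Einstein} gives $h'=(d+\sigma)h-U$. Its linearization is
\begin{equation}
(w\,\delta h)'=\frac4n\,q\,\phi'\cdot\psi'-w\nabla U\cdot\psi=\frac4n\,(q\,\phi'\cdot\psi)'~.
\end{equation}
Together with the equation for $\dot h$, this yields
\begin{equation}\label{deltah}
w\,\delta h=\frac4n\,q\,\phi'\cdot\psi+K
\end{equation}
with a constant $K$. After division by $w$, the left side of eq.\eqref{scalar} is $h\phi''-U\phi'+\frac n4\nabla U$. We linearize it and eliminate $\delta h$ to obtain
\begin{gather}
\rho\,\ddot\psi=-L\psi+K\phi''~,\qquad L\psi\equiv-(q\psi')'+wM\psi~,\label{master}\\
M=-\frac n4\nabla\nabla U+\phi'\otimes\nabla U+\nabla U\otimes\phi'-\frac4n\,U\,\phi'\otimes\phi'~.\nonumber
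\end{gather}
The matrix $M$ is symmetric. Perturbations with $K=0$ leave the horizon area unchanged.

Two static solutions of eq.\eqref{master} are available for any potential. First, the static equations for $(\phi,h)$ are invariant under shifts of $u$. This gives the solution $\psi=\phi'$, $\delta h=h'$, for which $K=wh'-2\sigma q=-C$. Second, consider a family of branes labelled by $u_h$, and let $\psi_0=\partial\phi/\partial u_h$ at fixed $u$. Differentiating the condition $h(u_h)=0$ gives $\delta h=-h'=U_h$ at the horizon, so that $K=w_hU_h=C$. Thus
\begin{equation}\label{twosolutions}
L\phi'=-C\phi''~,\qquad L\psi_0=C\phi''~.
\end{equation}

We impose reflecting boundary conditions, meaning that $\rho^{-1}L$ is self-adjoint on $L^2(\rho\,\dd u)$. This includes the standard, alternative and mixed conditions in AdS \cite{IW}. We call $\psi$ \emph{admissible} if it is smooth up to the horizon and agrees near the boundary with an element of the domain of this operator. A brane is \emph{stable} if it has the following three properties.
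\begin{enumerate}
\item[(i)] It belongs to a smooth family, labelled by $u_h$, along which the boundary metric and couplings are fixed. Explicitly, $\psi_0$ is admissible, and both $\phi'\cdot\psi_0$ and $\partial_{u_h}\ln b$ vanish at the boundary. This family defines $c_s^2=\dd\ln T/\dd\ln s$.
\item[(ii)] Eq.\eqref{master} with $K=0$ has no normalizable solution that grows exponentially in time.
\item[(iii)] $c_s^2\geq0$, as is needed for long wavelength sound waves not to grow \cite{BuchelGM}.
\end{enumerate}
Condition (i) only says that the equation of state is defined. With the usual AdS fall-offs the two limits are automatic, since $\phi'$ and $\psi_0$ decay and $b$ tends to the inverse AdS radius. The Liouville brane has $\psi_0=0$ and $M=0$, so it satisfies (i) and (ii), and it is stable exactly for $\eta^2\leq8/n$.

Condition (ii) implies that
\begin{equation}\label{positivity}
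Q[\psi]\equiv\int_{-\infty}^{u_h}\psi\cdot L\psi\,\dd u\geq0\qquad\text{for all admissible }\psi~.
\end{equation}
This is the usual variational criterion \cite{Wald}, but we need it for functions which do not vanish at the horizon. For any real function $\theta(u)$ we have Jacobi's identity
\begin{equation}\label{Jacobi}
\theta\psi\cdot L(\theta\psi)=\theta^2\,\psi\cdot L\psi+q\,\theta'^2|\psi|^2-\left(q\,\theta\theta'|\psi|^2\right)'~.
\end{equation}
Take $\theta_N=\Theta\big(N^{-1}\ln(u_h-u)\big)$, where $\Theta$ is smooth, vanishes below $-2$ and equals one above $-1$. Since $q$ has a simple zero, the second term of eq.\eqref{Jacobi} integrates to $O(1/N)$, and so $Q[\theta_N\psi]\to Q[\psi]$. The function $\theta_N\psi$ lies in the domain of $\rho^{-1}L$. If $Q[\psi]$ were negative, this operator would have negative spectrum, and the spectral theorem would give an exponentially growing solution of $\ddot\psi=-\rho^{-1}L\psi$. This proves eq.\eqref{positivity}.

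\subsection{Speed of sound}
\noindent We differentiate $\ln C=\ln U_h-d\ln z_h-\ln b_h$ along the family. By eq.\eqref{Ts} and $\dd\ln s/\dd u_h=-n$, the left side gives $-n(1+c_s^2)$. On the right side, eq.\eqref{horizon} and condition (i) give
\begin{align}
\frac{\dd\ln U_h}{\dd u_h}&=\frac4n\,\phi'\cdot(\phi'+\psi_0)\big|_h=2\sigma_h+\frac4n\,\phi'\cdot\psi_0\big|_h~,\nonumber\\
\frac{\dd\ln b_h}{\dd u_h}&=\sigma_h+\frac4n\int\phi'\cdot\psi_0'\,\dd u=\sigma_h+\frac4n\,\phi'\cdot\psi_0\big|_h-\frac4n\int\phi''\cdot\psi_0\,\dd u~.
\end{align}
Here and below, integrals over $u$ without limits run over the exterior. The horizon value of $\psi_0$ cancels, and with eq.\eqref{twosolutions} we arrive at the exact formula
\begin{equation}\label{exactsound}
\gamma\equiv1-nc_s^2=\sigma_h+\frac4n\int\phi''\cdot\psi_0\,\dd u=\sigma_h+\frac4{nC}\,Q[\psi_0]~.
\end{equation}
Since $Q[\psi_0]\geq0$, conditions (i) and (ii) alone imply
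\begin{equation}\label{soundbound}
c_s^2\leq\frac1{d-1}-\frac{|\nabla V|^2}{8V^2}\bigg|_h~.
\end{equation}
The right side is the adiabatic approximation of Gubser and Nellore \cite{GN}, written in our normalization. We see that it is a rigorous upper bound, however rapidly the potential varies.

Eq.\eqref{soundbound} only involves $\sigma$ at the horizon. To reach the average in eq.\eqref{sumrule}, we use a position dependent shift of $u$ as a trial function, in the spirit of Derrick's scaling argument \cite{Derrick}. Let $\psi=(\chi-1)\phi'$, where $\chi$ is smooth up to the horizon and equals one near the boundary. Then $\psi_0-\psi$ is admissible. Integrations by parts produce no boundary terms, because $\psi$ vanishes near the boundary and $q$ vanishes at the horizon. Therefore
\begin{equation}\label{trial}
0\leq Q[\psi_0-\psi]=Q[\psi_0]-2C\int\phi''\cdot\psi\,\dd u+Q[\psi]~.
\end{equation}
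From eqs.\eqref{twosolutions} and \eqref{Jacobi}, and $\frac4n\phi'\cdot\phi''=\sigma'$, we get
\begin{equation}
\frac4{nC}\,Q[\psi]=\int\left[\frac{2q}C\,\sigma\chi'^2-(\chi-1)^2\sigma'\right]\dd u~.
\end{equation}
The potential has dropped out. Substituting in eqs.\eqref{trial} and \eqref{exactsound} gives
\begin{equation}
\gamma\geq\sigma_h+\int\left[(\chi^2-1)\sigma'-\frac{2q}C\,\sigma\chi'^2\right]\dd u
=\sigma_h\chi_h^2-2\int\sigma\left(\chi\chi'+\frac qC\chi'^2\right)\dd u~.
\end{equation}
We now change variable to $f$, using $\chi'=-P\chi_f$ and $q/C=f/P$. The result is the variational principle
\begin{equation}\label{variational}
\gamma\geq\sigma_h\,\chi(0)^2+\int_0^1\sigma\,W\,\dd f~,\qquad W\equiv2\chi\chi_f-2f\chi_f^2~.
\end{equation}

This inequality extends to every Lipschitz function with $\chi(1)=1$. Indeed, $\chi_f$ is then the almost everywhere limit of uniformly bounded smooth functions vanishing near $f=1$, and dominated convergence applies because $\sigma$ is integrable. It also extends to functions proportional to $\sqrt f$ near the horizon and Lipschitz elsewhere. For these we replace $\chi$ by the constant $\chi(\epsilon)$ on $[0,\epsilon]$ and let $\epsilon\to0$, noting that $W$ stays bounded.

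\subsection{Butterfly velocity}
\noindent The choice $\chi=\sqrt f$ gives $W=1/2$. Combined with the sum rule \eqref{sumrule}, it yields
\begin{equation}\label{linear}
v_B^2\geq c_s^2+\frac{d-2}{2(d-1)}~.
\end{equation}
In particular, chaos never spreads more slowly than sound. To obtain the optimal bound we must also use the positivity of $P$. Suppose that $\phi$ is not constant, and define
\begin{equation}\label{f0}
f_0=\left(\frac{v_B}{\vc}\right)^2=\frac{P_h}d\in(0,1)~,\qquad\kappa=\frac1{2-\ln f_0}~.
\end{equation}
We choose
\begin{equation}
\chi=\begin{cases}2\kappa\sqrt{f/f_0}~,&f\leq f_0~,\\[2pt] 1+\kappa\ln f~,&f\geq f_0~,\end{cases}
\qquad\text{for which}\qquad
W=\begin{cases}2\kappa^2/f_0~,&f\leq f_0~,\\[2pt] 2\kappa(\chi-\kappa)/f~,&f\geq f_0~.\end{cases}
\end{equation}
Both functions are continuous, since $1+\kappa\ln f_0=2\kappa$. For $f>f_0$ we have
\begin{equation}
W_f=-\frac{2\kappa(\chi-2\kappa)}{f^2}<0~,\qquad\int_{f_0}^1W\,\dd f=\Big[\chi^2-2\kappa\chi\Big]_{f_0}^1=1-2\kappa~.
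\end{equation}
We insert $\sigma=d+P_f$ in eq.\eqref{variational} and integrate by parts, with $P(1)=0$ and $P(0)=f_0d$. This gives
\begin{equation}\label{remainder}
\gamma\geq d\int_0^1W\,\dd f-f_0d\,W(0)-\int_{f_0}^1PW_f\,\dd f=d\,(1-2\kappa)+\int_{f_0}^1P\,|W_f|\,\dd f~.
\end{equation}
The last integral is strictly positive. Since $d-\gamma=n(1+c_s^2)$, we conclude that
\begin{equation}\label{sharp}
1+c_s^2<\frac{2\kappa d}{n}=\frac d{d-1}\,\frac1{1+\ln(\vc/v_B)}~.
\end{equation}
As $v_B<\vc$, this implies $c_s^2<1/(d-1)$. With condition (iii) we can solve eq.\eqref{sharp} for $v_B$, which completes the proof of eq.\eqref{main}.

The lower bound in eq.\eqref{main} increases with $c_s^2$. Every stable brane therefore has
\begin{equation}\label{absolute}
v_B>\sqrt{\frac d{2(d-1)}}\;e^{-1/(d-1)}~.
\end{equation}
The right side is approximately $0.368$, $0.525$ and $0.585$ for $d=2,3,4$, to be compared with the conformal values $1$, $0.866$ and $0.816$. Equivalently, the pole-skipping momentum $|k_*|/2\pi T$ exceeds its conformal value by less than a factor $e^{1/(d-1)}$.

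Condition (iii) was not used in deriving eq.\eqref{sharp}. Hence a hairy brane which satisfies (i) and has $c_s^2\geq1/(d-1)$ must possess a growing homogeneous perturbation. This accounts for the instabilities found numerically for the exotic branes of \cite{BP1,BP2}, and for holographic conformal order \cite{BuchelCO}, where $c_s$ has exactly the conformal value.

\section{Reconstruction of the potential: optimality of the bound}\label{sec4}
\noindent We now prove the converse part of the main result, using a single scalar. We prescribe $\sigma(f)$ and solve for the potential, which is a version of the reconstruction method of \cite{GN}.

\subsection{Asymptotically AdS branes with a given profile}
\noindent By a \emph{profile} we mean a function $\sigma(f)$ which is smooth with $0<\sigma\leq d$ on $[0,1)$, is constant near $f=0$, and equals $k\sqrt{1-f}$ near $f=1$ for some $k>0$. Given a profile, we set
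\begin{equation}\label{reconstruct}
P=\int_f^1(d-\sigma)\,\dd\tilde f~,\qquad\dd u=-\frac{\dd f}P~,\qquad\phi'=\sqrt{\frac{n\sigma}2}~,\qquad\frac{b'}b=\sigma~,\qquad U=b^2\left[P+(d-\sigma)f\right],
\end{equation}
with $\phi=0$ and $b=1$ at $f=1$. Here $P>0$ on $[0,1)$, and $\phi$ is strictly monotonic, so $U$ is a function of $\phi$. By construction $C=z^{-d}bP$ is constant and $q'=-wU$. Differentiating eq.\eqref{charge} and dividing by $\phi'$ then gives eq.\eqref{scalar}. We thus have a black brane with a regular horizon.

Near the boundary, put $y=(1-f)^{1/4}$. Then
\begin{equation}
P=y^4\left(d-\tfrac23ky^2\right),\qquad\dd u=\frac{4\,\dd y}{y\left(d-\frac23ky^2\right)}~.
\end{equation}
It follows that $\phi$ is an odd analytic function of $y$ with non-zero derivative at $y=0$, while $b$ and $U$ are even and analytic. Hence $V$ is even and analytic near $\phi=0$, with $V(0)=-d(d-1)$. We extend it to a smooth even function on the real line. The brane is asymptotically AdS, and $\phi\simeq Jz^{d/4}$ with $J>0$. In the standard quantization it describes a conformal theory deformed by an operator of dimension $3d/4$ with source $J$.

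\subsection{Stability and speed of sound of the reconstructed branes}
\noindent Consider the Riccati equation
\begin{equation}\label{Riccati}
g_f=\frac{(\sigma-g)^2}{2f\sigma}~,
\end{equation}
with $g=\sigma$ on the initial interval where $\sigma$ is constant. We claim that if $g$ remains finite on $[0,1]$, then conditions (i) and (ii) hold and $\gamma=g(1)$.

To show this, define
\begin{equation}
\chi(f)=\exp\left(-\int_f^1\frac{\sigma-g}{2\tilde f\sigma}\,\dd\tilde f\right).
\end{equation}
This function is positive and smooth at the horizon, and $\chi-1=O(z^{d/2})$ at the boundary. It obeys $2f\sigma\chi_f=(\sigma-g)\chi$, and eq.\eqref{Riccati} gives $(2f\sigma\chi_f)_f=\sigma_f\chi$. Using eqs.\eqref{twosolutions} and \eqref{Peq}, we find
\begin{equation}
\phi'L(\chi\phi')=-(q\phi'^2\chi')'-C\chi\phi'\phi''=-\frac{nCP}4\left[(2f\sigma\chi_f)_f-\sigma_f\chi\right]=0~.
\end{equation}
Thus $\psi_1=\chi\phi'$ is a positive solution of $L\psi_1=0$. By eq.\eqref{Jacobi}, $Q[\theta\psi_1]=\int q\,\theta'^2\psi_1^2\,\dd u\geq0$ for all $\theta$ of compact support. The standard boundary condition is the Friedrichs extension of $\rho^{-1}L$ \cite{IW}, which preserves non-negativity. This proves (ii).

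For (i), recall that regular branes are labelled by $(\phi_h,u_h)$. The static equations for $(\phi,\phi',h)$ form an autonomous system whose linearization at the AdS point has the positive exponents $d/4$, $3d/4$ and $d$. Nearby branes therefore approach the same AdS point as $u\to-\infty$, and $J$ depends smoothly on $(\phi_h,u_h)$. A variation of $\phi_h$ at fixed $u_h$ has $K=0$, so it is a regular non-zero solution of $L\psi=0$. The Wronskian $q(\psi\psi_1'-\psi'\psi_1)$ is constant and vanishes at the horizon, so $\psi$ is a multiple of $\psi_1\simeq\frac d4Jz^{d/4}$. Hence $\partial J/\partial\phi_h\neq0$, and the implicit function theorem gives a family at fixed $J$ labelled by $u_h$.

By eq.\eqref{twosolutions}, $\psi_0+\phi'$ is also a regular solution of $L\psi=0$. Since $J$ is fixed, it must equal $\psi_1$. Therefore $\psi_0=(\chi-1)\phi'=O(z^{3d/4})$, which proves (i). Finally, eq.\eqref{exactsound} gives
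\begin{equation}\label{gammag}
\gamma=\sigma_h-\int_0^1(\chi-1)\sigma_f\,\dd f=\sigma(1)-\Big[(\sigma-g)\chi\Big]_0^1=g(1)~,
\end{equation}
as claimed.

\subsection{Realization of every allowed pair}
\noindent Fix a pair $(c_s,v_B)$ satisfying eq.\eqref{main}, and define $f_0$ and $\kappa$ by eq.\eqref{f0}. The target value $\gamma_*=1-nc_s^2$ then obeys $d(1-2\kappa)<\gamma_*\leq1$. Eq.\eqref{remainder} suggests making $P$ small for $f>f_0$, which means taking $\sigma=d$ there. For small $\epsilon$ we therefore choose a profile $\sigma_\epsilon$ which
\begin{itemize}
\item equals $\epsilon$ on $[0,f_\epsilon]$ and rises monotonically to $d$ on $[f_\epsilon,f_\epsilon+\epsilon^2]$;
\item equals $d$ on $[f_\epsilon+\epsilon^2,1-\epsilon]$;
\item equals $d\,\Sigma\big((1-f)/\epsilon\big)$ on $[1-\epsilon,1]$.
\end{itemize}
Here $\Sigma:(0,1]\to(0,1]$ is a fixed smooth function with $\Sigma(x)=\sqrt x$ near $0$ and $\Sigma=1$ near $1$. We adjust $f_\epsilon=f_0+O(\epsilon)$ so that $\int_0^1\sigma_\epsilon\,\dd f=d(1-f_0)$. By eq.\eqref{sumrule}, the butterfly velocity is then exactly the required one.

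On the first interval $g=\epsilon$. In each of the two thin layers $\int\dd f/\sigma_\epsilon=O(\epsilon)$, and $g_f\leq2d^2/(f_\epsilon\sigma_\epsilon)$ as long as $g\leq2d$. A solution entering either layer with $g\leq d$ therefore changes by $O(\epsilon)$ across it. On the plateau, eq.\eqref{Riccati} becomes $\partial_f(d-g)^{-1}=1/(2fd)$, so $g$ stays below $d$. Altogether,
\begin{equation}
g(1)=d-\frac{2d}{2-\ln f_0}+O(\epsilon)=d(1-2\kappa)+O(\epsilon)~.
\end{equation}
We fix $\epsilon$ so small that $g(1)<\gamma_*$.

It remains to raise $g(1)$ to $\gamma_*$ without changing $v_B$. Modify $\sigma_\epsilon$ smoothly inside a compact subinterval of $(0,f_\epsilon)$, to obtain a function $0\leq\tilde\sigma\leq d$ which has the same integral and vanishes on some interval $I$. For $0\leq\tau<1$, the function $(1-\tau)\sigma_\epsilon+\tau\tilde\sigma$ is a profile with the same $v_B$. Solve eq.\eqref{Riccati} for this profile, with $g$ replaced by $\min(g,2)$ on the right side. The modified equation has an integrable Lipschitz constant, so its solution exists on $[0,1]$ and $g(1)$ is continuous in $\tau$. Since $g\geq\epsilon$, on $I$ we have
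\begin{equation}
g_f\geq\frac{\tau^2\epsilon}{2(1-\tau)}~,
\end{equation}
and so $g(1)\to\infty$ as $\tau\to1$. Hence $g(1)=\gamma_*$ for some $\tau$. For this value the non-decreasing function $g$ never exceeds $1$, so it solves the unmodified equation. The corresponding brane is stable and has the prescribed $c_s$ and $v_B$. This proves the converse, and shows in particular that the constant in eq.\eqref{absolute} cannot be improved.

The limiting geometry is simple. On an interval of constant $\sigma$, eq.\eqref{reconstruct} gives $U\propto b^2\propto e^{\eta\phi}$ with $\eta^2=8\sigma/n$. The plateau is thus a Liouville region at the Gubser bound, while the region near the horizon tends to AdS-Schwarzschild.

\section{Comparison with the Liouville brane: entanglement velocity}\label{sec5}
\noindent The entanglement velocity is determined behind the horizon, so to bound it we need information about the potential beyond $\phi_h$. Suppose that
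\begin{equation}\label{slope}
V<0~,\qquad|\nabla V|\leq\eta|V|~,\qquad\eta^2<\frac{8d}{d-1}~,
\end{equation}
at all field values reached by the brane. The static equations hold on both sides of the horizon and give $(q\phi')'=\frac n4q'\,\nabla\ln U$. Integrating from $u_h$, we find
\begin{equation}
\phi'(u)=\frac n4\,\frac{\int_{u_h}^uq'\,\nabla\ln U\,\dd\tilde u}{\int_{u_h}^uq'\,\dd\tilde u}~.
\end{equation}
Since $q'=-wU$ has a fixed sign, the ratio is a weighted average. Hence $|\phi'|\leq n\eta/4$ and $\sigma\leq n\eta^2/8$ everywhere. This bound also ensures that the interior solution extends to all $u>u_h$.

Let $D=d-n\eta^2/8$. The sum rule \eqref{sumrule} gives $P_h\geq D$. Behind the horizon, eq.\eqref{Peq} gives $P'\geq DP$, and therefore $-f\geq(z/z_h)^D-1$. By eqs.\eqref{Liouville} and \eqref{velocities},
\begin{equation}\label{comparison}
v_B\geq v_B(\eta)~,\qquad v_{en}\geq v_{en}(\eta)=v\,(1-v^2)^{\frac{1-v^2}{2v^2}}\Big|_{v=v_B(\eta)}~.
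\end{equation}
The two velocities computed in \cite{SG} are thus the smallest possible among all potentials obeying eq.\eqref{slope}. The bound on $v_B$ requires eq.\eqref{slope} only outside the horizon.

Now suppose that every field value reached by the brane is the horizon value of some stable brane of the theory. Then $V<0$ at these values, and eq.\eqref{soundbound} with $c_s^2\geq0$ gives eq.\eqref{slope} with $\eta^2=8/(d-1)$. By symmetry and continuity, the same conclusion holds in an asymptotically AdS model with one scalar and an even potential, if there is a stable brane for every $\phi_h>0$. This is the setting of models with a smooth crossover. Eq.\eqref{comparison} then becomes
\begin{equation}\label{crossover}
v_B\geq\frac1{\sqrt2}~,\qquad v_{en}\geq\frac12~,
\end{equation}
independently of $d$. Both values are attained by the Liouville brane with $c_s=0$.

\section{Conclusion}\label{sec6}
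\noindent We have determined the exact range of the butterfly velocity, at each value of the speed of sound, for stable black branes of Einstein gravity with neutral scalars. Non-conformality always lowers $v_B$, by the amount given in eq.\eqref{sumrule}. Stability forces it to lower $c_s$ as well, and the plasma becomes unstable before $v_B/\vc$ can fall to $e^{-1/(d-1)}$. The complete suppression of chaos seen at the Gubser bound therefore cannot be approached in a stable state, for any potential. The same argument proves the conformal bound on the speed of sound at all temperatures, in the stronger form of eq.\eqref{soundbound}. When stability holds along the whole flow, eq.\eqref{crossover} bounds the entanglement velocity too.

Our bounds use only necessary conditions for stability, so they apply to metastable as well as dominant phases. Optimality has been established with respect to these same conditions. We have not shown that the branes of section \ref{sec4} are stable at every spatial momentum or that they minimize the free energy, and these further requirements could narrow the allowed region. The results are also restricted to two-derivative gravity at zero density. The density restriction is essential, since $v_B$ tends to zero for near-extremal charged branes \cite{Mezei} and the sound bound fails at finite density \cite{Hoyos}.

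\section*{Appendix: An exactly solvable non-conformal flow}
\noindent As an independent test we use the exact $d=3$ brane whose thermodynamics at fixed source was worked out in \cite{Yun}. It interpolates between a Liouville region and an infrared AdS fixed point, and has
\begin{equation}
f=1-\frac{r_h^3}{r^3}~,\qquad z^{-2}\propto r^2\left(\frac{r^3}{r_s^3}+e^{-\alpha}\right)^{1/2},\qquad r_h^3=2r_s^3\sinh\alpha~.
\end{equation}
With $x=1-e^{-2\alpha}$ and $m=4(1-x)/x$, we obtain
\begin{equation}
P=3(1-f)\,\frac{4+m(1-f)}{7+m(1-f)}~,\qquad\sigma=\frac{63}{[7+m(1-f)]^2}~,\qquad v_B^2=\frac3{4+3x}~.
\end{equation}
The solution of eq.\eqref{Riccati} which is smooth at the horizon is $g=63/[(7+m)^2-m^2f^2]$. Eq.\eqref{gammag} then gives $\gamma=9x/(8-x)$, that is,
\begin{equation}
c_s^2=\frac{4-5x}{8-x}=\frac{2\coth\alpha-3}{4\coth\alpha+3}~.
\end{equation}
This agrees with the value obtained in \cite{Yun} from the renormalized stress tensor. The lower bound in eq.\eqref{main} reads
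\begin{equation}
\frac12\ln\left(1+\frac{3x}4\right)<\frac{3x}{8-4x}~,
\end{equation}
which holds for $0<x<1$ and is saturated to first order in $x$. At $x=4/5$ we have $c_s=0$ and $v_B^2=15/32$. The Liouville relation $v_B^2=(1+c_s^2)/2$ would therefore not be a valid lower bound for an individual stable brane.

\end{document}
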